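# Kibble-Zurek interferometry with unit visibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A round-trip quench across the critical point of the transverse Ising chain makes the density of defects oscillate. For linear ramps the visibility of this oscillation vanishes as $(\ln\tau_Q)^{-3/2}$ with the quench time $\tau_Q$. We show that the loss can be removed completely by modulating the transverse field alone. A matrix factorization turns any protocol with gapped, dispersive end points that leaves no mode fully excited into one that leaves no defects. For the linear round trip, the modulation has relative size $O(\tau_Q^{-1/2})$. The final density of defects is then exactly $n_{\max}\sin^2[2(t_w-t_*)]$, where $t_w$ is the waiting time at the turning point and $t_*$ is a fixed offset. The height $n_{\max}$ is asymptotically $0.40$ times the Kibble-Zurek density. The exact law holds for an infinitely long modulation, and the visibility still tends to one whenever the duration is much longer than $\tau_Q\ln\tau_Q$.

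## I. Introduction

The Kibble-Zurek mechanism relates the defects left by a phase transition to the rate at which it is crossed [1]. Its quantum version [2] is exactly solvable in the transverse Ising chain. There, one linear ramp with quench time $\tau_Q$ leaves the density of kinks [3]

$$n_0=\frac{1}{2\pi\sqrt{2\tau_Q}} .\tag{1}$$

The excitations are created coherently, so successive crossings can interfere [4]. Kou and Li [5] turned this into an interferometer. For a symmetric round trip to zero field they found

$$n=n_0\left[\,2-\sqrt2+M\cos(4\tau_Q+\delta)\right],\qquad M\sim(\ln\tau_Q)^{-3/2}.\tag{2}$$

The fringe fades because the phase of mode $q$ contains a term proportional to $q^2\tau_Q\ln\tau_Q$, so different modes cannot interfere destructively at once. Later work has extended the interference to zero modes [6], and has related its period average to the counting statistics of a single ramp [7].

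Several results bear on suppressing the defects. Periodic perturbations of a single ramp were studied in Ref. [8]. Counterdiabatic driving removes all defects, but needs long-range multispin terms [9]. These terms have recently been converted numerically into field and coupling schedules for chains of 50 sites [10]. Reflectionless potentials give special backgrounds that create no scalar particles [11], and solitons give special transitionless drives of two-level systems and spin chains [12]. We know of no earlier construction that makes a Kibble-Zurek round trip defect free in the infinite chain using only the transverse field.

In this work we give such a construction and determine its fringe exactly. The tools come from other settings: the dressing method of soliton theory and its loop-group form [13], and the triangular factorizations used in long-time asymptotics [14]. Related factorizations appear in quantum signal processing [15]. The absence of dephasing at zero field was used in Ref. [16]. What we add is a dressing that stays within the Ising chain and cancels every excitation, bounds on its size, and its Kibble-Zurek asymptotics.

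Section II contains the construction and the interference effect. Section III gives monotone defect-free round trips in closed form. Section IV is a summary, and the estimates are proved in the appendices.

## II. Transverse Ising chain

In this section we first dress a general protocol. We then specialize to the linear round trip.

### A. The model and the seed protocol

We take a periodic chain with an even number of sites,

$$H(J,g)=-\sum_j\left(J\sigma^x_j\sigma^x_{j+1}+g\,\sigma^z_j\right).\tag{3}$$

After the Jordan-Wigner transformation, each pair $(q,-q)$ is a two-level system [3]. In a suitable $q$-independent basis it obeys $i\dot\psi=h\psi$, with

$$h=2\begin{pmatrix}0&g-Jz\\ g-J/z&0\end{pmatrix},\qquad z=e^{iq}.\tag{4}$$

The eigenvalues are $\pm\omega_q$, where $\omega_q=2|g-Jz|$. We let $q$ run over $[-\pi,\pi]$ and write $\langle\cdot\rangle$ for the average over $q$. If pair $q$ ends up excited with probability $p_q$, the density of defects is $n=\langle p_q\rangle$.

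For a matrix function $F=\sum_kF_kz^k$, we write $|F|$ for the Hilbert-Schmidt norm and $\|F\|^2=\langle|F|^2\rangle$. The part with $k\le0$ is $F_{\le0}$, and similarly for other ranges of $k$.

A *seed protocol* has $J=1$ and a continuous field $g(t)$ that equals $g_\pm$ for $\pm t\ge t_1$. We require $g_\pm>0$ and $g_\pm\neq1$. Let $\Pi_\pm$ be the ground-state projectors of $h$ at $g_\pm$. Let $\Gamma_\pm(t)$ solve $i\dot\Gamma=[h,\Gamma]$ with $\Gamma_\pm(\pm t_1)=\Pi_\pm$. Then $p_q=1-\mathrm{tr}\,\Gamma_+\Gamma_-$. Our only further assumption is

$$p_q<1\quad\text{for all }q.\tag{5}$$

At $q=0,\pi$ the matrices $h(t)$ commute, so $p_q$ is $0$ or $1$. Thus (5) implies $\Gamma_+=\Gamma_-$ at these two momenta.

We also use the map $(\theta F)(q)=\sigma_3F(-q)^*\sigma_3$, where $\sigma_3=\mathrm{diag}(1,-1)$. It respects products and sends $F_k$ to $\sigma_3F_k^*\sigma_3$. Since $\theta h=-h$, it fixes the propagator and gives $\theta\Gamma_\pm=1-\Gamma_\pm$. In particular, $p_q$ is even.

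### B. The dressed protocol

#### 1. Factorization

Define

$$W(q,t)=1+\mathrm{sgn}(q)\,[\Gamma_-(t)-\Gamma_+(t)].\tag{6}$$

Its eigenvalues $1\pm\sqrt{p_q}$ are positive. It is Lipschitz on the circle, and it satisfies $\theta W=W$ and $i\dot W=[h,W]$.

We use the Gohberg-Krein theorem [17]. A positive definite matrix function with absolutely summable Fourier series, such as a Lipschitz one, can be written as

$$W=\chi^\dagger\chi,\qquad \chi=\sum_{k\ge0}\chi_kz^k,\qquad \chi_0=\begin{pmatrix}a&0\\c&d\end{pmatrix},\quad a,d>0.\tag{7}$$

Both $\chi$ and $\chi^{-1}$ have absolutely summable series without negative powers. The stated form of $\chi_0$ makes $\chi$ unique, so $\theta\chi=\chi$.

The factor $\chi$ is continuously differentiable in $t$, by the inverse function theorem. Indeed, a variation $K\chi$ changes $W$ by $\chi^\dagger(K+K^\dagger)\chi$. The map $K\mapsto K+K^\dagger$ is an isomorphism onto the Hermitian series when $K$ has no negative powers and $K_0$ is lower triangular with real diagonal.

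If $\psi$ solves the seed equation, then $\chi\psi$ evolves with

$$\tilde h=\chi h\chi^{-1}+i\dot\chi\chi^{-1}.\tag{8}$$

This matrix is Hermitian, because $\chi^\dagger(\tilde h-\tilde h^\dagger)\chi=i\dot W-[h,W]=0$. It has no power of $z$ below $z^{-1}$, and hence none above $z$. With $\rho(t)=d/a$, its coefficients are

$$\tilde h_{-1}=-2\rho\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\tilde h_0=2g\,\chi_0\begin{pmatrix}0&1\\1&0\end{pmatrix}\chi_0^{-1}+[\chi_1\chi_0^{-1},\tilde h_{-1}]+i\dot\chi_0\chi_0^{-1}.\tag{9}$$

Only the first term contributes to the upper right entry of $\tilde h_0$, which equals $2g/\rho$. The diagonal of $\tilde h_0$ is real by Hermiticity and imaginary by $\theta\tilde h=-\tilde h$, so it vanishes. Therefore $\tilde h$ again has the form (4), and it describes the chain

$$\tilde H(t)=H(\rho,\;g/\rho).\tag{10}$$

In the time variable $t'=\int\rho\,dt$, the coupling is $J=1$ and the field is $g/\rho^2$. **The dressing is a modulation of the transverse field alone, and it preserves the zeros of the field.**

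#### 2. Size of the modulation

Put

$$\lambda=-\tfrac12\langle\ln(1-p_q)\rangle,\qquad \varepsilon=\langle\sqrt{p_q}\rangle+\lambda.\tag{11}$$

The function $\det\chi$ is analytic and has no zeros in the unit disk, and $|\det\chi|^2=1-p_q$ on the circle. The mean value property gives $ad=e^{-\lambda}$.

Parseval's identity gives $\chi_0^\dagger\chi_0\le\langle W\rangle$, so $a^2,d^2\le1+\langle\sqrt{p_q}\rangle$. Since $\rho=d^2e^\lambda$ and $1/\rho=a^2e^\lambda$, we obtain

$$|\ln\rho(t)|\le\varepsilon\quad\text{for all }t.\tag{12}$$

It follows that $a,d\ge e^{-\varepsilon}$.

Next, $\|\chi-1\|^2=4-2(a+d)\le4(1-e^{-\lambda/2})\le2\lambda$. Taking Fourier coefficients in

$$W-1=(\chi-1)+(\chi-1)^\dagger+(\chi-1)^\dagger(\chi-1)$$

shows that $|c|$ and $|(\chi_1)_{12}|$ are at most $2\varepsilon$. The vanishing diagonal of (9) gives $\dot\rho/\rho=4i[gc/d+(\chi_1)_{12}/a]$. Hence

$$|\dot\rho/\rho|\le8(1+|g|)\,\varepsilon e^{\varepsilon}.\tag{13}$$

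#### 3. Final excitation probability

For $0<q<\pi$ we have $W=(1-\Gamma_+)+\Gamma_-$, so

$$\Gamma_+\,\chi^\dagger\chi\,(1-\Gamma_-)=0.\tag{14}$$

This identity is the reason for the choice (6). The dressing makes the solution that ends in the ground state orthogonal to the solution that starts in the excited state.

Let $\tilde\Gamma(t)$ be the orthogonal projector onto the range of $\chi\Gamma_+$. It evolves exactly with $\tilde h$. By (14), $1-\tilde\Gamma$ projects onto the range of $\chi(1-\Gamma_-)$. Appendix A uses these two descriptions to show that

$$\|\tilde\Gamma(t)-\Pi_\pm\|\le C|t|^{-3/4},\qquad \rho(t)\to1\qquad(t\to\pm\infty).\tag{15}$$

Here the norm is taken over $0<q<\pi$, and $C$ denotes constants that depend on the seed.

Prepare the ground state of $H(1,g_-)$ at time $-T$, evolve with (10), and count the excitations of $H(1,g_+)$ at time $T$. Unitary evolution preserves the distance to $\tilde\Gamma$. The final probabilities $\tilde p_q$ therefore satisfy

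$$\sqrt{2\tilde p_q}\le|\tilde\Gamma(-T)-\Pi_-|+|\tilde\Gamma(T)-\Pi_+|.$$

Together with (15), this gives the first of the bounds

$$\boxed{\;\tilde n\le CT^{-3/2},\qquad \max_q\tilde p_q\le CT^{-1/3}.\;}\tag{16}$$

For the second, Duhamel's formula shows that $\sqrt{\tilde p_q}$ has Lipschitz constant $O(T)$ in $q$. If its maximum is $D$, it exceeds $D/2$ on an interval of length at least $D/(CT)$. Hence $D^3\le CT\,\tilde n\le CT^{-1/2}$.

This is our first result. *Every seed obeying (5) has a dressing, bounded by (12) and (13), that leaves no defects as $T\to\infty$.* The same field works for every even length and for the infinite chain. Subject to (5), it covers round trips with any turning point and unequal ramp times. It also covers reversed round trips with $0<g_\pm<1$.

### C. Interference effect for the linear round trip

#### 1. Oscillatory density of defects

Fix $g_0>1$. As the seed we take the symmetric round trip of Ref. [5], with a short pause $t_0\in[0,\pi)$ at zero field:

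$$g(t)=\min\left\{g_0,\ \frac{\max(0,\,|t|-t_0/2)}{\tau_Q}\right\}.\tag{17}$$

Appendix B shows that (5) holds for all but finitely many $t_0$.

The dressed field also vanishes during the pause, which now lasts $t_*=\int_{-t_0/2}^{t_0/2}\rho\,dt$ in the time $t'$. We keep both dressed ramps fixed and replace $t_*$ by an arbitrary waiting time $t_w\ge0$. Changing $t_w$ by $\Delta$ shifts the interference phase by $4\Delta$, just as changing $\tau_Q$ by $\Delta$ does in (2).

Let $\tilde P_q$ be the probability of a kink pair in the state $\tilde\Gamma(0)$, extended evenly in $q$. As $T\to\infty$, Eq. (15) shows that the first ramp prepares this state and the second maps it to the ground state. The final excitation probability is therefore one minus its survival probability over the time $\Delta=t_w-t_*$.

At zero field $\omega_q=2$ for all $q$, so

$$\tilde p_q=1-\left|(1-\tilde P_q)e^{2i\Delta}+\tilde P_qe^{-2i\Delta}\right|^2=4\tilde P_q(1-\tilde P_q)\sin^2 2\Delta .$$

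Averaging over $q$ gives our second result,

$$\boxed{\;n(t_w)=n_{\max}\sin^2[2(t_w-t_*)],\qquad n_{\max}=\langle4\tilde P_q(1-\tilde P_q)\rangle .\;}\tag{18}$$

No long-wave approximation has been made. The period is $\pi/2$, as in (2), but every minimum is now exactly zero.

#### 2. Kibble-Zurek asymptotics

It remains to show that the modulation is weak, that the fringe has a height of order $n_0$, and that a finite duration suffices.

Fix any function $T(\tau_Q)$ with $T/(\tau_Q\ln\tau_Q)\to\infty$. For each $\tau_Q$ there is a set of pauses $t_0$, filling at least one third of $[0,\pi)$, for which the following statements hold.

(i) The modulation obeys (12) and (13) with

$$\varepsilon\le6\,\tau_Q^{-1/2}.\tag{19}$$

(ii) As $\tau_Q\to\infty$, the density of kinks at the turning point and the height of the fringe satisfy

$$\frac{\langle\tilde P_q\rangle}{n_0}\to2\,\mathrm{erf}\sqrt{\ln2}-2\sqrt{\frac{\ln2}{\pi}}\approx0.58,\tag{20}$$

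$$\frac{n_{\max}}{n_0}\to8\left[\frac{3}{\sqrt2}\,\mathrm{erf}\sqrt{2\ln2}-\mathrm{erf}\sqrt{\ln2}-\frac{2}{\sqrt3}\,\mathrm{erf}\sqrt{3\ln2}\right]\approx0.40.\tag{21}$$

(iii) If the dressed protocol is cut off at $t=\pm T(\tau_Q)$, Eq. (18) holds with an error $o(n_0)$, uniformly in $t_w$. The visibility $(\max n-\min n)/(\max n+\min n)$ then tends to one.

Statements (i), (ii) and (iii) are proved in Appendices B, C and D, respectively.

#### 3. Mechanism of the interference

Appendix C also shows what the modulation does. Let $P_q$ be the excitation probability after one undressed ramp. Modes with $P_q<1/2$ reach the turning point unexcited, to leading order. Modes with $P_q>1/2$ reach it with local mean probability $2P_q-1$.

More than half of the Kibble-Zurek kinks are therefore still created. The second dressed ramp recombines all of them at the same value of the waiting time.

## III. Monotone round trips in closed form

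The dressed ramps need not be monotone. In this section we show that complete destructive interference also occurs with monotone ramps, by exhibiting a dynamical invariant [18].

For $J=1$, the Bloch vector of mode $q$ obeys

$$\mathbf S'=\mathbf b\times\mathbf S,\qquad\mathbf b=(g-\cos q,\ \sin q,\ 0),\tag{22}$$

where the prime here means $d/d(4t)$.

Choose $g_0>1$ and a turning point $0<g_{\rm rt}\le g_0^{-3}$. Set $u_0=g_0^{-1/2}$, $u_1=g_{\rm rt}^{-1/2}$ and $u_2=1/(u_0^2u_1)$, so that $u_2\le u_0<1<u_1$. Define $g=u^{-2}$, where $u(t)$ is the even solution of

$$u'^2=\frac{(u-u_0)^2(u_1-u)(u-u_2)}{u^2}\tag{23}$$

that decreases strictly from $u(0)=u_1$ to $u(\infty)=u_0$. The field falls from $g_0$ to $g_{\rm rt}$ and returns. It crosses the critical point exactly twice, with nonzero slope.

Because $u_0^2u_1u_2=1$, the right side of (23) has the form $-u^2-2C_2u+C_0+2C_1/u-u^{-2}$. Hence $u''=u^{-3}-C_1u^{-2}-u-C_2$. Substitution now shows that

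$$\mathbf S=\Big(u\sin^2q+C_1\cos q+C_2,\ \ (u\cos q+u^{-1}-C_1)\sin q,\ \ u'\sin q\Big)\tag{24}$$

solves (22) for every $q$.

For $0<q<\pi$ its conserved length is nonzero, since $u'$ does not vanish identically. As $t\to\pm\infty$, $\mathbf S$ tends to the same vector at both ends, and $\mathbf S'\to0$ makes that vector parallel to $\mathbf b$. Every mode therefore returns to its ground state.

For $g_{\rm rt}=g_0^{-3}$ and $g_0\to1$, Eq. (23) gives $|\dot g|=O((g_0-1)^2)$. These round trips can thus be arbitrarily slow, although they then stay near the critical point.

## IV. Summary and discussion

The fading of Kibble-Zurek interference in slow round trips can be removed. A modulation of relative size $O(\tau_Q^{-1/2})$ replaces the fringe (2) by the exact law (18), whose minima vanish and whose maxima keep the Kibble-Zurek scaling. In the ideal chain a minimum has no background, so it provides a null test for loss of coherence in a simulator.

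The results have three limitations.

- The exact zero is reached as $T\to\infty$. At finite duration we have (16) and statement (iii).
- The pause $t_0$ is selected by an averaging argument, and is not given by a formula.
- The construction uses the form (4). We have not treated the $XY$ chain, disorder, or terms that break integrability.

## Appendix A: The factor at large times

We prove (15) by comparing $\chi$ with an explicit triangular factor.

**The triangular factor.** Let $\pm t\ge t_1$, so that $h$ is constant. Put $\kappa=\pm\mathrm{sgn}(q)$ and $E=\frac12(1-\kappa h/\omega_q)$. Then $W=1+\kappa(\Gamma_\mp-\Pi_\pm)$. Its diagonal entries on the ranges of $E$ and $1-E$ are $1-p_q$ and $1+p_q$. Define

$$Z=\frac{\kappa\,E\,\Gamma_\mp(1-E)}{1-p_q},\qquad\text{so that}\quad Z^2=0,\quad |Z|^2=\frac{p_q}{1-p_q}.$$

Multiplying out gives

$$W=(1+Z)^\dagger e^{\ell E}(1+Z),\qquad\ell=\ln(1-p_q).$$

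Let $f$ and $\hat f$ be scalar series without negative powers and with real means, such that $\mathrm{Re}f=\ell/4$ and $\mathrm{Re}\hat f=-\kappa\ell/(4\omega_q)$. Both real parts are Lipschitz, so both series are absolutely summable. The second real part is odd in $q$, so $\hat f$ has zero mean.

It follows that $A=\exp(f+\hat fh)$ and $A^{-1}$ have no negative powers. The coefficient $A_0$ is lower triangular, with both diagonal entries equal to $e^{-\lambda/2}$. Also, $A$ commutes with $E$, and $A^\dagger A=e^{\ell E}$.

Thus $F=A(1+Z)$ satisfies $F^\dagger F=W$, and

$$Q=\chi F^{-1}=\chi(1-Z)A^{-1}\tag{A1}$$

is unitary. The matrix $F$ preserves the range of $E$. For $q>0$, we have $E=\Pi_+$ at late times and $E=1-\Pi_-$ at early times. The two descriptions of $\tilde\Gamma$ below (14) therefore give

$$\tilde\Gamma=Q\,\Pi_\pm Q^\dagger.\tag{A2}$$

**An oscillatory integral.** On $[0,\pi]$ we have $Z=B(q)e^{2i\omega_q|t|}$, where $B$ is smooth and vanishes at both ends. The other half of the circle follows from $\theta Z=Z$.

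The coefficient $Z_{-m}$, $m\ge0$, involves the phase $\Phi=mq+2\omega_q|t|$. Since $g_\pm>0$, there is a constant $c_0>0$ such that

$$\Phi'\ge m+c_0|t|\sin q,\qquad|\Phi''|,|\Phi'''|\le C|t|,\qquad|tB|\le C\Phi'.$$

Integrate by parts twice. The boundary terms are at most $|B|/\Phi'+C/\Phi'^2$. The remaining integral is at most $C\int(\Phi'^{-2}+|t|\Phi'^{-3})\,dq$.

For $m^2\ge|t|$, we do this on $[0,\pi]$ and obtain $C/m^2$. For $m^2<|t|$, we first remove end intervals of length $|t|^{-1/2}$, which contribute $C/|t|$. The rest also gives $C/|t|$. Hence

$$|Z_{-m}|\le\frac{C}{m^2+|t|},\qquad \nu\equiv\|Z_{\le0}\|\le C|t|^{-3/4}.\tag{A3}$$

**Comparison.** The matrices $\chi^{\pm1}$ and $A^{\pm1}$ are bounded uniformly in $q$ and $t$. Up to errors of norm $O(\nu)$,

$$Q=\chi(1-Z_{>0})A^{-1},\qquad Q^\dagger=Q^{-1}=A(1+Z_{>0})\chi^{-1}.$$

Neither right side has negative powers. Their means are $L=\chi_0A_0^{-1}$ and $L^{-1}$. It follows that $\|Q-L\|=O(\nu)$ and $L^\dagger-L^{-1}=O(\nu)$.

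Since $L$ is lower triangular with positive diagonal, the last relation forces $L=1+O(\nu)$. Thus $\|Q-1\|=O(\nu)$ and $\rho=L_{22}/L_{11}\to1$. With (A2), this proves (15).

## Appendix B: The linear seed and the choice of pause

From now on $\tau=\tau_Q$ and $x=q\sqrt\tau$, and constants are independent of $\tau$ and $t_0$. A bar denotes the average over $t_0\in[0,\pi)$. We take $q>0$ unless stated otherwise.

**The state at the turning point.** The solution that starts in the ground state has

$$\psi_-(0)=\tfrac1{\sqrt2}\big(\alpha+\beta,\ (\alpha-\beta)/z\big).$$

Here $\alpha\propto e^{it_0}$ and $\beta\propto e^{-it_0}$ are the ground and excited amplitudes, and $P_q=|\beta|^2$.

The antiunitary map $\mathcal T(\psi_1,\psi_2)=(\psi_2^*,\psi_1^*)$ commutes with $h$. Since $g(t)$ is even, $\psi_+(t)=\mathcal T\psi_-(-t)$ spans the range of $\Gamma_+$. This gives

$$1-p_q=|\alpha^2-\beta^2|^2,\qquad p_q\le4P_q,\qquad W(q,0)=\mathrm{diag}\big(|\alpha+\beta|^2,|\alpha-\beta|^2\big).\tag{B1}$$

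The function $P_q$ is analytic and $P_0=1$, so it equals $1/2$ at finitely many momenta. Only there can $p_q=1$, and only for finitely many $t_0$. Thus (5) holds for all other pauses.

**A uniform bound.** In the frame that rotates with $\mathbf b$, the Bloch vector precesses about an axis tilted from $\mathbf b$ by an angle $\gamma$. During the ramp, $\tan\gamma=\sin q/(4\tau|\mathbf b|^3)$, so $\gamma$ has a single maximum.

The angle between the Bloch vector and this axis changes by at most the total variation of $\gamma$. Adding the initial and final tilts bounds the final angle from the ground state by $2\max\gamma$. Thus $\sqrt{P_q}\le\max\gamma$. For $g\ge0$ we have $|\mathbf b|\ge\sin q$ and $|\mathbf b|\ge q/\pi$, so

$$\sqrt{P_q}\le\min\left(1,\frac{\pi^2}{4x^2}\right),\qquad\langle\sqrt{P_q}\rangle\le\tau^{-1/2},\qquad\langle P_q\rangle\le\tfrac23\tau^{-1/2}.\tag{B2}$$

Jensen's formula applied to (B1) gives

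$$-\tfrac12\,\overline{\ln(1-p_q)}=-\ln\max(P_q,1-P_q)\le2P_q,\qquad\text{so}\quad\bar\lambda\le\tfrac43\tau^{-1/2}.\tag{B3}$$

**Choice of pause.** Appendices C and D define nonnegative errors $R_1$ and $R_2$, and show that $\overline{R_1+R_2}=o(\tau^{-1/2})$. We choose $t_0$ so that neither $\lambda$ nor $R_1+R_2$ exceeds three times its average. By Markov's inequality, such pauses fill at least one third of $[0,\pi)$. For them $\varepsilon\le2\tau^{-1/2}+4\tau^{-1/2}$, which is (19).

**Landau-Zener amplitudes.** We quote the standard large-argument asymptotics of the parabolic cylinder solution [5,19]. At fixed $x>0$, as $\tau\to\infty$,

$$\alpha=\sqrt{1-e^{-2\pi x^2}}\;e^{i[c_\tau+x^2\ln\tau+\phi_1(x)]}+o(1),\qquad\beta=e^{-\pi x^2}e^{i[c'_\tau+\phi_2(x)]}+o(1).\tag{B4}$$

The real functions $\phi_1,\phi_2$ do not depend on $\tau$. The phases $c_\tau,c'_\tau$ do not depend on $x$, and they include the pause.

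**A chirp estimate.** Suppose $v_\tau(q)$ vanishes for $q<0$, and $v_\tau(x/\sqrt\tau)e^{-i\Phi_\tau(x)}$ converges in $L^2(0,\infty)$. Suppose also that on each compact subinterval $\Phi_\tau'\ge c_0\mu$ and $|\Phi''_\tau|\le C\mu$, where $\mu\to\infty$ with $\tau$. Then

$$\|(v_\tau)_{\le0}\|^2=o(\tau^{-1/2}).\tag{B5}$$

To prove this, approximate the limit by a smooth function with compact support in $(0,\infty)$. One integration by parts bounds the coefficient of $z^{-m}$ by $C\tau^{-1/2}/(\mu+m\tau^{-1/2})$. The squares sum to $O(\tau^{-1/2}/\mu)$. The approximation error is an arbitrarily small multiple of $\tau^{-1/2}$.

## Appendix C: Height of the fringe

At $t=0$ the matrix $W$ is diagonal and even in $q$. By uniqueness, $\chi$ is diagonal. The ratio $G=\chi_{22}/\chi_{11}$ has a logarithm with no negative powers and with real mean. By (B1), $|G|=|\alpha-\beta|/|\alpha+\beta|$.

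The dressed state is

$$\chi\psi_+\propto(1,\ e^{i\vartheta}/z),\qquad e^{i\vartheta}=G\,\frac{\alpha^*+\beta^*}{\alpha^*-\beta^*},\qquad\text{so}\quad\tilde P_q=\sin^2\frac\vartheta2.\tag{C1}$$

Put $\zeta=\beta^*/\alpha^*$ where $P_q<1/2$, and $\zeta=\alpha/\beta$ where $P_q>1/2$. In both cases $|\zeta|<1$, $|\zeta|^2\le2P_q$, and $\arg\zeta=\varphi\equiv\arg(\alpha/\beta)$. Define

$$\Lambda=\ln\frac{1-\zeta}{1+\zeta}=-2\sum_{k\ \rm odd}\frac{\zeta^k}{k},\qquad\Lambda(-q)=\Lambda(q)^*,\qquad R_1=\|\Lambda_{<0}\|^2.$$

Since $\mathrm{Re}\,\Lambda=\ln|G|$ and $\Lambda$ has real mean, $\ln G=\Lambda_{\ge0}+(\Lambda_{<0})^*$. Thus $\ln G=\Lambda+i\delta_q$, with $\delta_q$ real and $\|\delta\|^2\le4R_1$.

The terms of $\Lambda$ are distinct harmonics $e^{\pm2ikt_0}$ of the pause. Parseval's identity therefore gives

$$\overline{R_1}=\sum_{k\ \rm odd}\frac8{k^2}\,\big\|(\zeta^k\mathbf 1_{q>0})_{<0}\big\|^2.$$

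By (B2), each squared norm is at most $C\tau^{-1/2}$. By (B4) and dominated convergence, (B5) applies to each term with $\Phi_\tau=kx^2\ln\tau+\text{const}$. Hence $\overline{R_1}=o(\tau^{-1/2})$.

Equation (C1) now reads

$$\tilde P_q=\begin{cases}\sin^2(\delta_q/2),&P_q<1/2,\\ \cos^2(\mathrm{Im}\Lambda+\delta_q/2),&P_q>1/2.\end{cases}$$

For our pauses, $\|\delta\|^2=o(\tau^{-1/2})$. The first region thus contributes $o(\tau^{-1/2})$ to $\langle\tilde P_q\rangle$ and to $n_{\max}$. The second region has length $O(\tau^{-1/2})$. By the Cauchy-Schwarz inequality, dropping $\delta_q$ there costs $o(\tau^{-1/2})$.

With $y=2P_q-1>0$, we have

$$\cos^2\mathrm{Im}\Lambda=\left[1+(y^{-2}-1)\sin^2\varphi\right]^{-1}.$$

Its average over $\varphi$ is $y$, and the average of its square is $(y+y^3)/2$. The averages of $\tilde P_q$ and $4\tilde P_q(1-\tilde P_q)$ are therefore $y$ and $2y(1-y^2)$.

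By (B4), $\varphi$ contains the term $x^2\ln\tau$. The Riemann-Lebesgue lemma then allows us to replace each integrand by its average over $\varphi$. With $\xi=\sqrt{2\pi}\,x$ and $y=2e^{-\xi^2}-1$,

$$\frac{\langle\tilde P_q\rangle}{n_0}\to\frac2{\sqrt\pi}\int_0^{\sqrt{\ln2}}y\,d\xi,\qquad\frac{n_{\max}}{n_0}\to\frac2{\sqrt\pi}\int_0^{\sqrt{\ln2}}2y(1-y^2)\,d\xi.$$

Expanding in powers of $e^{-\xi^2}$ gives (20) and (21).

## Appendix D: Finite duration

Let $R_2=\sum_\pm\|Q(\pm T)-1\|^2$. By (A2) and unitarity, the cutoff changes $\sqrt{n(t_w)}$ by at most $C\sqrt{R_2}$, for every $t_w$. Statement (iii) therefore follows from $\overline{R_2}=o(\tau^{-1/2})$.

The constants in Appendix A deteriorate when $p_q$ is close to one, so we need a different estimate. Time reversal gives $Z(-T)=-\mathcal TZ(T)^\dagger\mathcal T^{-1}$, which has Fourier coefficients of the same norms. The argument below for $t=T$ therefore applies also to $t=-T$.

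**Removing the modes near $P_q=1/2$.** Expressing $Z$ through $\psi_\pm$ gives, for $q>0$,

$$Z=e^{2i\omega_q(T-t_1)}\,\frac{2\,\mathrm{Re}(\alpha\beta^*)}{\alpha^{*2}-\beta^{*2}}\;\Sigma(q),\qquad t_1=g_0\tau+t_0/2.$$

Here $\Sigma$ is a smooth traceless matrix independent of $\tau$ and $t_0$.

Fix a small $\eta>0$, and let $\mathcal B$ be the set where $|P_{|q|}-1/2|\le\eta$. Let $Z^\eta$ equal $Z$ outside $\mathcal B$ and zero on $\mathcal B$. Outside $\mathcal B$, the fraction above expands in a geometric series with ratio of modulus $|\zeta|^2\le(1-2\eta)/(1+2\eta)$. Its first term is bounded by $C\sqrt{P_q}$.

By (B4), each term splits into two chirps with phases of the form

$$\Phi_\tau=2\omega_q(T-t_1)+kx^2\ln\tau+\text{const},\qquad k\in\mathbb Z.$$

Since $T\gg\tau\ln\tau$, estimate (B5) applies with $\mu=T/\tau$ for either sign of $k$. Thus $V=(Z^\eta)_{\le0}$ satisfies, uniformly in $t_0$,

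$$\|V\|^2=o(\tau^{-1/2}),\qquad\|Z^\eta\|^2\le C_\eta\tau^{-1/2}.\tag{D1}$$

**A logarithmic estimate.** Put $Y=(Z^\eta)_{>0}$ and $X=A(1+Z)(Z-Y)A^{-1}$. Then

$$Q(1+X)=\chi(1-Y)A^{-1}$$

has no negative powers, and its mean is $L$. The diagonal entries of $L$ are positive with product one, so $\mathrm{tr}\,L\ge2$.

Let $w$ be the scalar outer function with $|w|^2=1/(1+|X|^2)$ and positive mean. That is, $\ln w$ has no negative powers. Its mean is $w_0=e^{-I/2}$, where $I=\langle\ln(1+|X|^2)\rangle$. Then

$$\|wQ(1+X)-1\|^2=\langle|w|^2|1+X|^2\rangle-2w_0\,\mathrm{tr}L+2\le2\langle|w|^2|\mathrm{tr}X|\rangle+2I.$$

Also $\|1-w\|^2\le2-2w_0\le I$ and $\|wX\|^2\le I$. Hence

$$\|Q-1\|^2\le C\left(I+\langle|w|^2|\mathrm{tr}X|\rangle\right).\tag{D2}$$

**The two regions.** Outside $\mathcal B$ we have $1-p_q\ge4\eta^2$ and $Z-Y=V$. There $|X|\le C_\eta|V|$. Since $V$ is traceless, $|\mathrm{tr}X|=|\mathrm{tr}(ZV)|\le|Z^\eta||V|$. By (D1), this region contributes $o(\tau^{-1/2})$ to (D2).

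On $\mathcal B$ we have $|w|^2|\mathrm{tr}X|\le1$ and $|X|\le C(1-p_q)^{-3/2}(1+|V|)$. The contribution of $\mathcal B$ is thus at most

$$C\big\langle\mathbf 1_{\mathcal B}\,[1-\ln(1-p_q)]\big\rangle+C\|V\|^2.$$

The set $\mathcal B$ does not depend on $t_0$. By (B3), the average of the first term over $t_0$ is at most a constant times the length of $\mathcal B$. By (B2) and (B4), this length is at most $[C\eta+o(1)]\tau^{-1/2}$.

Therefore $\limsup\sqrt\tau\,\overline{R_2}\le C\eta$. Letting $\eta\to0$ completes the proof.
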